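# Cube and box representations below the $k\log n$ bound

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

The *boxicity* $\operatorname{box}(G)$ is the least $d$ such that $G$ is an intersection graph of axis-parallel boxes in $\mathbb R^d$. The *cubicity* $\operatorname{cub}(G)$ is defined in the same way with unit cubes.

Throughout, $G=(V,E)$ has $n\ge16$ vertices and maximum degree $\Delta$, and is $k$-degenerate with $k\ge1$. That is, $V$ can be ordered so that every vertex has at most $k$ earlier neighbours. We write $\lg=\log_2$, and $\log^*$ for the iterated logarithm. Implied constants are absolute.

### Previous work

Adiga, Chandran and Mathew [3] proved
$$\operatorname{cub}(G)\le (k+2)\lceil 2e\ln n\rceil. \tag{1}$$
This strengthened the bound $O(\Delta\log n)$ of Chandran, Francis and Sivadasan [5]. They also showed that (1) has the right order for some graphs with $k$ of order $n/\log n$. The other relevant bounds are the following.

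- $\operatorname{cub}(G)=O(\Delta\log b)$, where $b$ is the bandwidth [5].
- $\operatorname{cub}(G)\le\lceil\lg\alpha\rceil\operatorname{box}(G)$, where $\alpha$ is the independence number [2].
- $\operatorname{cub}(G)\le 2\lceil\lg\chi\rceil\operatorname{box}(G)+\chi\lceil\lg\alpha\rceil$, where $\chi$ is the chromatic number (Chandran, Mathew and Rajendraprasad [6]).
- $\operatorname{box}(G)\le\Delta\log^{1+o(1)}\Delta$ (Scott and Wood [13]), recently improved to $O(\Delta\log\Delta)$ (Groenland, Montgomery, Nenadov and Sauermann [10]).
- $\operatorname{box}(G)=O(k\log\Delta)$ (Majumder and Mathew [11]).

To my knowledge, $O(k\log n)$ has remained the best general bound on cubicity, even for $k$-regular graphs. Likewise, $O(k\log\Delta)$ is the best general bound on boxicity, even for fixed $k\ge2$.

### New results

**Theorem 1.** Every graph with $\Delta\ge2$ satisfies
$$\operatorname{cub}(G)=O\!\left(\Delta\log\Delta+\frac{\Delta\log n}{\log^*\Delta}\right).$$

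Thus $\operatorname{cub}(G)=o(\Delta\log n)$ whenever $\Delta\to\infty$ and $\Delta=n^{o(1)}$. In this range, (1) has the wrong order for **every** graph with $\Delta=O(k)$, and in particular for every regular graph. The term $\Delta\log\Delta$ is necessary [1, 8].

**Theorem 2.** Every $k$-degenerate graph of maximum degree at most $\Delta$, where $\Delta\ge16$, satisfies
$$\operatorname{box}(G)=O(k^22^k\log\log\Delta).$$

For fixed $k$, this improves the bounds of [3] and [11] on boxicity exponentially. It is sharp for each fixed $k\ge2$, because the 1-subdivision of $K_{\Delta+1}$ is 2-degenerate and has boxicity $\Theta(\log\log\Delta)$ (see [7] and [13, §2]). So for fixed $k$ it determines the order of the maximum boxicity of $k$-degenerate graphs of maximum degree $\Delta$, which Scott and Wood [13, §6] asked for. The same upper bound holds for the dimension of a poset with comparability graph $G$, since that dimension is at most $2\operatorname{box}(G)$ [1].

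**Theorem 3.** Let $G$ be $k$-degenerate, with no restriction on $\Delta$.

(a) $\operatorname{cub}(G)\le\lceil e(k+1)\rceil\,\bigl(\ln n+O((\ln\ln n)^2)\bigr)$.

(b) $\operatorname{cub}(G)\le\lceil (k+1)/2\rceil\lg n+O(k^32^k\log\log n)$.

(c) If $G$ is triangle-free and $k\ge2$, then $\operatorname{cub}(G)=O\bigl(k\log n/\log k+k^32^k\log\log n\bigr)$.

(d) For large $k$ and $n\ge n_0(k)$, some triangle-free $k$-degenerate graph on $n$ vertices has cubicity $\Omega(k\log n/\log^2k)$.

Part (a) asymptotically halves (1), uniformly in $k$. When $k\le(1-\varepsilon)\lg\lg n$, the error terms in (b) and (c) are $o(\log n)$. There (b) lowers the coefficient of $k\ln n$ from $2e\approx5.44$ to $1/(2\ln2)\approx0.72$, and (c) gains a factor of order $\log k$.

For arbitrary $k$-degenerate graphs, the gain in cubicity is only a constant factor. No more is possible when $k$ has order $n/\log n$. I do not know whether $o(k)\log n$ holds for all $k$-degenerate graphs when $n$ is very large in terms of $k$.

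## 2. Tools

Besides Chernoff's inequality and the Lovász Local Lemma, we use four results.

**(T1)** [9] $\operatorname{box}(G)\le\Delta^2+2$.

**(T2)** [11, Theorem 2] $\operatorname{box}(G)=O(k\log\Delta)$ for $\Delta\ge2$.

**(T3)** [13, §3] If $\Delta\ge2$, and $d\ge100\ln\Delta$ and $r\ge3\Delta/d$ are integers, then $V$ has a partition into $r$ parts such that every vertex has at most $d$ neighbours in each part.

**(T4)** ([4, Theorem 1.2], building on Martinsson [12].) There are constants $C,c>0$ with the following property. Let $2<f<d^2$. Suppose a graph on $N\le2^{cd}$ vertices is ordered so that the earlier neighbours of each vertex number at most $d$ and span at most $d^2/f$ edges. Then its chromatic number is at most $Cd/\min\{\ln f,\ln(d/\ln N)\}$.

A *coordinate* of $G$ is a map $f:V\to[-1,1]$ with $|f(u)-f(v)|\le1$ for every edge $uv$. It *separates* $u$ and $v$ if $|f(u)-f(v)|>1$. Let $\kappa(G)$ be the least number of coordinates that together separate all non-edges. Centring a unit cube at $(f_1(v),f_2(v),\dots)$ for each $v$ shows that $\operatorname{cub}(G)\le\kappa(G)$. A coordinate of an induced subgraph extends to $G$ by the value $0$.

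The next lemma restates the method of [6].

**Lemma 4.**

(a) Let $A,B\subseteq V$ be disjoint, and let $H$ be any graph with the same $A$–$B$ edges as $G$. Then $2\operatorname{box}(H)$ coordinates of $G$ suffice to separate all $A$–$B$ non-edges.

(b) Given a partition of $V$ into $r$ parts, $2\lceil\lg r\rceil\operatorname{box}(G)$ coordinates suffice to separate all non-edges between different parts.

(c) Suppose $G$ is $\chi$-colourable and each vertex has a $b$-bit label. Then $2\lceil\lg\chi\rceil\operatorname{box}(G)+\chi b$ coordinates suffice to separate all non-edges whose ends have different labels.

*Proof.* (a) Take one axis of a box representation of $H$, with intervals $[l_v,r_v]\subseteq[0,1]$. Put $f(a)=r_a-1$ on $A$, $f(b)=l_b$ on $B$, and $f=0$ elsewhere. This separates exactly the pairs $a\in A$, $b\in B$ with $r_a<l_b$. Do the same with $A$ and $B$ exchanged, and repeat for every axis.

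(b) Apply (a) to each binary digit of the index of the part.

(c) Apply (b) to the colour classes. Then, for each colour class and each label bit, use the coordinate that is $\pm1$ on the class according to that bit, and $0$ elsewhere. ∎

## 3. Proof of Theorem 1

**Proposition 5.** Let $K$ be a sufficiently large integer. Every graph $G$ with at most $n$ vertices and maximum degree at most $K$ satisfies
$$\kappa(G)=O(K\log n/\log^*K+K^4).$$

A standard random coordinate separates a given pair with probability of order $1/K$. We will find $\Omega(\log^*K)$ random vertex sets with no edges between them. Each set contributes probability of order $1/K$, and all of them can share one coordinate.

*Proof.* Attach dummy leaves so that every $v\in V$ has exactly $K$ neighbours, and let $N(v)$ denote the enlarged neighbourhood. The leaves are not members of $V$; they only carry random variables. Define
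$$\lambda_0=1,\qquad J_s=4\lambda_{s-1},\qquad \lambda_s=\lambda_{s-1}+4^{\lambda_{s-1}}(4J_s)^{J_s},\qquad a_s=\lambda_s/K .$$
Let $g$ be the largest index with $\lambda_g\le K/2$. Since $\lambda_s\le2^{2^{\lambda_{s-1}}}$ for $s\ge2$, we have $g=\Omega(\log^*K)$.

**Step 1: a random trial.** Give every vertex $u$, including the leaves, a uniform number $\xi_u\in[0,1]$. For $1\le s\le g$, put $u$ into a set $H_s$ of *$s$-hubs* with probability $a_{s-1}$. All these choices are independent. Let
$$X_s=\{v\in V:\ a_{s-1}<\xi_v\le a_s,\ \text{ and }\ \xi_u>a_{s-1}\text{ for all }u\in N(v)\}.$$
The sets $X_s$ are disjoint. No edge joins $X_s$ to $X_t$ for $s<t$, because every $u\in X_s$ has $\xi_u\le a_{t-1}$.

Fix $s$ and write $a=a_{s-1}\le1/2$. Every $v\in V$ lies in $X_s$ with probability $q_s=(a_s-a)(1-a)^K$. Since $1-a\ge4^{-a}$,
$$Kq_s\ge(\lambda_s-\lambda_{s-1})4^{-\lambda_{s-1}}=(4J_s)^{J_s}. \tag{2}$$

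Call an edge $uv$ of $G$ *$s$-bad* if $u,v\in X_s$ and $N(u)\cap N(v)$ contains no $s$-hub. If $c=|N(u)\cap N(v)|$, then
$$\Pr(uv\text{ is $s$-bad})=(a_s-a)^2(1-a)^{2K-c-2}\cdot(1-a)^c\le4q_s^2. \tag{3}$$
The codegree $c$ cancels in (3), which is why we need no assumption on the local structure of $G$.

Let $U_s$ consist of those $v\in X_s$ that have at most $J_s$ neighbours in $H_s$ and lie on at most $16Kq_s$ $s$-bad edges.

The variable $|N(v)\cap H_s|$ has mean $J_s/4$ and is independent of the event $v\in X_s$. So the probability that $v$ lies in $X_s$ and violates the first condition is at most $q_s/4$. By (3) and Markov's inequality, $v$ violates the second condition with probability at most $4Kq_s^2/(16Kq_s)=q_s/4$. Hence $\Pr(v\in U_s)\ge q_s/2$.

Put $p_s=1/(64Kq_s)$. Define the *score* $\sigma(v)$ to be $p_s$ if $v\in U_s$, and $0$ if $v$ lies in no $U_s$. Then $0\le\sigma(v)\le1/64$ and
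$$\mathbb E\,\sigma(v)\ge\sum_{s=1}^g \frac{p_sq_s}2=\frac g{128K}.$$

**Step 2: fixing $K^2$ trials.** Run $K^2$ independent trials, with scores $\sigma_t$. By Chernoff's inequality, for each $v\in V$ the inequality
$$\sum_{t=1}^{K^2}\sigma_t(v)\ge \frac{gK}{256} \tag{4}$$
fails with probability at most $e^{-gK/1024}$. This event depends only on variables within distance 2 of $v$. It is therefore mutually independent of all but at most $2K^4$ of the other such events. For large $K$, the Local Lemma gives trials for which (4) holds at every vertex. Fix these trials.

**Step 3: a random coordinate from a fixed trial.** For each $s$, switch each $s$-hub *on* with probability $1/(4J_s)$. A vertex that is a hub for several values of $s$ has a separate switch for each. Every $v\in U_s$ with $j$ neighbours in $H_s$ also tosses a coin with success probability $p_s(4J_s)^j$, which is at most 1 by (2). All switches and coins are independent.

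Put $v\in U_s$ into a set $L$ if its coin succeeds and all $s$-hubs in $N(v)$ are on. Define $f=-1$ on $L$, $f=0$ on the other vertices of $V$ that have a neighbour in $L$, and $f=1$ on the rest of $V$. Then $f$ is a coordinate, and
$$\Pr(f(v)=-1)=\sigma(v). \tag{5}$$

Let $v\in U_s$. Any neighbour of $v$ in $L$ belongs to $U_s$, so it either shares an $s$-hub with $v$ or is joined to $v$ by an $s$-bad edge. Thus $f(v)\ne1$ requires one of the following events:

- $v\in L$, which has probability $p_s\le1/64$;
- some $s$-hub in $N(v)$ is on, which has probability at most $1/4$;
- some $s$-bad edge joins $v$ to $L$, which has probability at most $16Kq_sp_s=1/4$.

Consequently
$$\Pr(f(v)=1)\ge1/4\qquad\text{for }v\in U_1\cup\dots\cup U_g. \tag{6}$$

The event $f(x)=-1$ depends on switches and coins within distance 1 of $x$. The event $f(y)=1$ depends on those within distance 2 of $y$. So these two events are independent if $x$ and $y$ are at distance at least 4.

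**Step 4: separating all non-edges.** Greedily colour $V$ with $O(K^3)$ colours so that distinct vertices at distance at most 3 get different colours. Label $v$ by this colour together with, for each of the $K^2$ trials, the index $s$ for which $v\in U_s$ (or $0$ if there is none). The labels have $O(K^3)$ bits. By Lemma 4(c) and (T1), $O(K^4)$ coordinates separate all non-edges with different labels.

Now draw $m=\lceil2048\ln n/(gK)\rceil$ independent coordinates from each trial. Let $x\ne y$ have the same label. They are at distance at least 4, and in every trial they lie in the same $U_s$ or in none. By (4), (5) and (6), they remain unseparated with probability at most
$$\prod_t\bigl(1-\sigma_t(x)/4\bigr)^m\le e^{-mgK/1024}\le n^{-2}.$$
Hence some outcome separates all such pairs. It uses $K^2m=O(K\log n/g+K^2)$ coordinates. ∎

*Proof of Theorem 1.* By (1) we may assume that $\Delta$ is large.

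First let $H$ be a graph with at most $n$ vertices and maximum degree at most $d$, where $d\le n$ is a large integer. Put $K=\min\{d,\lfloor(\ln n)^{1/4}\rfloor\}$. Then $\log^*K\ge\log^*d-O(1)$ and $K^4=O(K\log n/\log^*K)$.

Partition $V(H)$ into $\lceil(d+1)/(K+1)\rceil=O(d/K)$ parts with as few edges inside parts as possible. As Lovász observed, each part then induces maximum degree at most $K$, since otherwise moving one vertex would improve the partition. Proposition 5, Lemma 4(b) and (T2) give
$$\kappa(H)=O\bigl(d\log^2d+d\log n/\log^*d\bigr). \tag{7}$$

Now apply (T3) to $G$ with $d=\lceil100\ln\Delta\rceil$ and $r=\lceil3\Delta/d\rceil$, obtaining parts $V_1,\dots,V_r$. The bipartite graph of edges between $V_i$ and $V\setminus V_i$ is $d$-degenerate. By (T2) and Lemma 4(a), all non-edges between different parts can be separated with $O(rd\log\Delta)=O(\Delta\log\Delta)$ coordinates. By (7), the non-edges inside the parts need
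$$O\bigl(\Delta(\log\log\Delta)^2+\Delta\log n/\log^*\Delta\bigr)$$
coordinates in total. ∎

The recent result (T2) affects only the first term of Theorem 1. Using the bound of [13] in its place in (7), with $d=\Delta$, already gives $O(\Delta\log^3\Delta+\Delta\log n/\log^*\Delta)$.

## 4. Proof of Theorem 2

We may assume $k\le\Delta$. The following lemma is a variant of [11, Lemma 5], which allows $9k$ neighbours of equal or higher level. We need at most $k$ neighbours of strictly higher level, because this number ends up in an exponent.

**Lemma 6.** Let $D=k(4k+5)$ and $\ell=\lceil\lg(2(k+1)\Delta)\rceil$. There is a level function $h:V\to\mathbb Z_{\ge0}$ such that:

1. each vertex has at most $k$ neighbours of higher level;
2. each vertex has fewer than $D$ neighbours of its own level;
3. the levels of adjacent vertices differ by at most $\ell$.

*Proof.* For $S\subseteq V$, obtain $\operatorname{cl}(S)$ by repeatedly adding any vertex that has more than $k$ neighbours in the current set. This operation is monotone in $S$. If $t$ vertices are added, counting edges gives $(k+1)t\le k(|S|+t)$. Hence $|\operatorname{cl}(S)|\le(k+1)|S|$.

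Let $Y(S)$ be the set of vertices with at least $D$ neighbours in $S$. Orient $G$ with out-degrees at most $k$, and count adjacent pairs in $Y(S)\times S$. This gives $D|Y(S)|\le k|Y(S)|+k|S|$, so $|Y(S)|\le|S|/(4(k+1))$. Let $N(S)$ be the set of vertices with a neighbour in $S$.

Start with $V_0=V$ and $V_i=\varnothing$ for $i\ge1$. Repeatedly make the simultaneous update
$$V_i\leftarrow\operatorname{cl}\bigl(Y(V_{i-1})\cup N(V_{i+\ell})\bigr)\qquad(i\ge1).$$
By monotonicity, the sets only grow, and they remain nested: $V_0\supseteq V_1\supseteq\cdots$. The bounds $|V_i|\le n2^{-i}$ are preserved, since
$$(k+1)\left(\frac{n2^{-i+1}}{4(k+1)}+\Delta n2^{-i-\ell}\right)\le n2^{-i}.$$
So the process reaches a fixed point. Put $h(v)=\max\{i:v\in V_i\}$.

If $h(v)=i$, then $v\notin V_{i+1}$. Therefore $v$ has at most $k$ neighbours in $V_{i+1}$, fewer than $D$ in $V_i$, and none in $V_{i+1+\ell}$. ∎

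*Proof of Theorem 2.* We construct interval supergraphs of $G$ such that every non-edge of $G$ is a non-edge of one of them. We use the following consequence of the union bound.

(∗) If each of $N\ge2$ events has probability at least $p$, then there are $O(p^{-1}\log N)$ outcomes such that every event contains one of them.

Let $M=2\ell+1=O(\log\Delta)$ and $\rho(v)=h(v)\bmod M$. Let $N^\uparrow(v)$ be the set of higher-level neighbours of $v$, and put $Q(v)=\rho(N^\uparrow(v))$. Then
$$|Q(v)|\le k\qquad\text{and}\qquad Q(v)\subseteq\rho(v)+\{1,\dots,\ell\}.$$

Choose $I\subseteq\mathbb Z_M$ by including each residue independently with probability $1/(2k+1)$. A *residue event* says that one specified residue is in $I$ and at most $2k$ other specified residues are not. There are at most $(M+1)^{2k+1}$ residue events, and each has probability at least $1/(e(2k+1))$.

**Non-edges $xy$ with $\rho(x)=\rho(y)$.** Let
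$$W_I=\{v:\rho(v)\in I,\ Q(v)\cap I=\varnothing\}.$$
Adjacent vertices of $W_I$ have the same level. So $G[W_I]$ has maximum degree less than $D$, and by (T1) it has boxicity $O(k^4)$. Extend its box representation to $V$ by giving all other vertices one very large box.

Since $\rho(x)\notin Q(x)\cup Q(y)$, the event $x,y\in W_I$ is a residue event. By (∗), $O(k^2\log M)$ choices of $I$ handle all these non-edges. This uses $O(k^6\log M)=O(k^22^k\log\log\Delta)$ interval graphs.

**Non-edges $xy$ with $\rho(x)\ne\rho(y)$.** Name the ends so that $\rho(y)\in\rho(x)+\{1,\dots,\ell\}$. Then $\{\rho(y)\}\cup Q(y)\subseteq\rho(x)+\{1,\dots,2\ell\}$, which does not contain $\rho(x)$. Put
$$A=\{v:\rho(v)\in I\},\qquad B=\{v:\rho(v)\notin I,\ Q(v)\cap I=\varnothing\}.$$
The event "$x\in A$ and $y\in B$" is a residue event. On every $A$–$B$ edge, the end in $B$ has the higher level. So if $x\in A$, then $N(x)\cap B\subseteq N^\uparrow(x)$.

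We order $V$ by the lexicographic construction of Hajnal and Spencer [14], breaking ties as in [13]. Fix $\varphi:V\to\{0,1\}^s$, with $s=O(\log\Delta)$, such that distinct vertices with a common neighbour have distinct images. Choose $\eta\in\{0,1\}^{s+1}$ uniformly and independently of $I$. Order the vertices lexicographically by $\varphi(v)\oplus(\eta_1,\dots,\eta_s)$. Break ties by a fixed order of $V$ or by its reverse, according to $\eta_{s+1}$. Let $\pi(v)\in\{1,\dots,n\}$ be the resulting rank.

For $u\in N^\uparrow(x)$, the condition $\pi(u)<\pi(y)$ prescribes one bit of $\eta$.

- If $\varphi(u)$ and $\varphi(y)$ first differ at position $j$, it prescribes $\eta_j=1-\varphi_j(y)$.
- If $\varphi(u)=\varphi(y)$, which holds for at most one such $u$, it prescribes $\eta_{s+1}$.

These prescriptions are consistent. So the event that $y$ comes after all of $N^\uparrow(x)$ has probability at least $2^{-k}$. It is one of at most $(2s+3)^k$ possible events.

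Given $(I,\eta)$, assign the interval $[\pi(b),n]$ to each $b\in B$, the interval $[0,\max(\{0\}\cup\pi(N(a)\cap B))]$ to each $a\in A$, and $[0,n]$ to all other vertices. This defines an interval supergraph of $G$. It omits $xy$ whenever $x\in A$, $y\in B$ and $y$ comes after all of $N^\uparrow(x)$.

Apply (∗) with $p=2^{-k}/(e(2k+1))$ and $N=(M+1)^{2k+1}(2s+3)^k$. It shows that $O(k^22^k\log\log\Delta)$ such supergraphs suffice. ∎

## 5. Proof of Theorem 3

### Part (a)

We may assume that $n$ is large. Order $V$ so that each vertex has at most $k$ earlier neighbours. Put
$$q=\lceil e(k+1)\rceil,\qquad t=\lceil2\ln\ln n\rceil,\qquad W=\lceil\ln n+10(\ln\ln n)^2\rceil.$$
We choose words $c(v)\in\{1,\dots,q\}^W$. For a non-edge $xy$ with $y<x$, define
$$F(x,y)=\{i:\ c_i(y)\ne c_i(u)\text{ for all neighbours $u$ of $x$ with }u<y\}.$$

As in [3], it suffices that every such non-edge has an $i\in F(x,y)$ with $c_i(x)\ne c_i(y)$. To see this, let $\pi:V\to(0,1]$ be strictly decreasing along the order. For each of the $qW$ sets $B=\{v:c_i(v)=j\}$, use the coordinate
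$$f(b)=\pi(b)\quad(b\in B),\qquad f(a)=-1+\max(\{0\}\cup\pi(N(a)\cap B))\quad(a\notin B).$$
The coordinate with the above $i$ and with $j=c_i(y)$ separates $x$ and $y$.

We choose the words in order. On reaching $v$, compute
$$\Phi(v)=\sum_{y<v,\ yv\notin E}q^{-|F(v,y)|},$$
and halt if $\Phi(v)>1/4$. Otherwise choose $c(v)$ uniformly among the words satisfying both of the following conditions:

1. $|F(x,v)|\ge t$ for every later non-neighbour $x$;
2. for every earlier non-neighbour $y$, the words $c(v)$ and $c(y)$ differ somewhere on $F(v,y)$.

For an unrestricted uniform word, each index is missing from $F(x,v)$ independently, with probability at most $k/q\le1/e$. So condition 1 fails with probability at most $nW^te^{t-W}\le1/4$. Condition 2 fails with probability at most $\Phi(v)\le1/4$. Thus at least half of all words are allowed.

Fix $x$ and let $\theta=(\ln n)^2$. The summand $Z=q^{-|F(x,y)|}$ of $\Phi(x)$ is determined when $c(y)$ is chosen; set it to $0$ if the process halts before then. By condition 1, $Z\le q^{-t}\le1/\theta$. Also
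$$\mathbb E[Z\mid\text{past}]\le2\left(\frac{k+1}q\right)^W\le2e^{-W}.$$
Using $e^z\le1+2z$ on $[0,1]$, we obtain $\mathbb E\,e^{\theta\Phi(x)}\le(1+4\theta e^{-W})^n\le2$. So the process halts at $x$ with probability at most $2e^{-\theta/4}<1/n$. Hence some run never halts, and condition 2 gives the required words. ∎

For parts (b) and (c), Theorem 2 and Lemma 4(c) with $\chi=k+1$ show that non-edges with different $b$-bit labels can be separated using
$$(k+1)b+O(k^32^k\log\log n) \tag{8}$$
coordinates.

### Part (b)

Partition $V$ into $\lceil(k+1)/2\rceil$ induced forests. To do so, put each vertex in turn into a class containing at most one of its earlier neighbours.

We use a standard fact: from a forest on $m\ge1$ vertices one can delete at most $\lg m+1$ vertices so that the rest splits into two sets of size at most $m/2$ with no edges between them. To prove it, list the vertices in depth-first preorder, always visiting a child with the largest subtree last. Let $z$ be the vertex in position $\lceil m/2\rceil$. Suppose a vertex $u$ before $z$ has a neighbour after $z$. Then $u$ is an ancestor of $z$, and its child towards $z$ is not its last child. So the subtree of $u$ is more than twice as large as the subtree of that child. There are therefore at most $\lg m$ such vertices $u$. Delete them and $z$.

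Apply this fact recursively to each of our forests. Give each vertex the binary word that records the sides containing it until it is deleted. Within one forest:

- all words have length at most $\lg n$;
- each word is given to at most $\lg n+1$ vertices;
- for adjacent vertices, one word is a prefix of the other.

For each forest and each $1\le j\le\lg n$, assign $\pm1$ to a vertex of that forest according to the $j$th letter of its word. Assign $0$ if there is no such letter or if the vertex is outside the forest. By the prefix property, this is a coordinate.

Label each vertex by its forest, the length of its word, and its index among the vertices of that forest with the same word. These labels have $O(\log k+\log\log n)$ bits. Two vertices with the same label have different words of the same length, so the coordinates just defined separate them. Now (8) gives the result. ∎

### Part (c)

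By (1) we may assume that $k$ is large. Replace each vertex by a clique of size $b=\lceil\lg n/\sqrt k\rceil$, and join the cliques of adjacent vertices completely. Order the new graph clique by clique, following the degeneracy order.

Each vertex has at most $d=(k+1)b$ earlier neighbours. Since $G$ is triangle-free, they span at most $(k+1)b^2/2+kb^2\le d^2/f$ edges, where $f=(k+1)/2$. The new graph has $N\le n^2$ vertices, so $d/\ln N\ge\sqrt k/2$. By (T4), it has a proper colouring with $T=O(kb/\log k)$ colours.

Thus each $v\in V$ receives a set $C_v$ of $b$ colours, and adjacent vertices receive disjoint sets. Use $C_v$ as the label of $v$. It takes $\lceil\lg\binom Tb\rceil=O(b\log k)$ bits, so (8) is
$$O\bigl(\sqrt k\,\log k\,\log n+k^32^k\log\log n\bigr).$$

It remains to separate vertices with equal labels. Put $m=\lceil(\lg n)/b\rceil$ and reserve $m$ coordinates for each colour. Give the vertices distinct names in $\{-1,1\}^{bm}$. A vertex $v$ writes its name, in order, in the $bm$ coordinates reserved for the colours in $C_v$, and writes $0$ elsewhere.

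Adjacent vertices have disjoint supports, so these are valid coordinates. They separate any two vertices with the same label, and there are $Tm=O(k\log n/\log k)$ of them. ∎

### Part (d)

Let $m=\lfloor(n-1)/2\rfloor$, $p=(k-1)/(8m)$ and $s=\lceil40m\ln k/k\rceil$. In the random graph $G(m,p)$:

- the expected number of vertices of degree at least $k$ is at most $m/8$;
- the expected number of triangles is at most $k^3$;
- the expected number of pairs of disjoint $s$-sets with no edge between them is at most $\exp\bigl(s(2\ln(em/s)-ps)\bigr)=o(1)$.

Choose a suitable outcome, and delete the vertices of degree at least $k$ and one vertex of each triangle. This gives a triangle-free graph $H$ on at least $m/2$ vertices, with maximum degree less than $k$, in which any two disjoint $s$-sets are joined by an edge. Join a new vertex $z$ to each vertex of $H$ by its own path of length two, and add isolated vertices to reach $n$ vertices. The resulting graph is triangle-free and $k$-degenerate.

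Consider a representation by unit cubes in $\mathbb R^d$, and let $f$ give the centres along one axis. Then $f(V(H))\subseteq[f(z)-2,f(z)+2]$. The $s$ lowest and the $s$ highest vertices of $H$ are joined by an edge, so the remaining vertices of $H$ lie in an interval of length 1. We can therefore partition $[f(z)-2,f(z)+2]$ into at most seven intervals of length at most 1, one of which contains all but an $O(\log k/k)$ fraction of $V(H)$. For a uniformly random vertex of $H$, the index of its interval has entropy $O(\log^2k/k)$.

Vertices with the same index on every axis are pairwise adjacent, so there are at most two of them. Subadditivity of entropy now gives $\lg(m/4)\le d\cdot O(\log^2k/k)$. ∎
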